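# Balanced Topological Field Theories with Reducible Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate the partition function of a balanced topological field theory whose gauge group has stabilizers of positive dimension. The field space is any finite-dimensional Riemannian manifold with an isometric action of a compact Lie group. We prove that the integral converges along its flat directions and is independent of the metric and the gauge coupling. Its value is a weighted Euler characteristic of the moduli space, with explicit rational weights determined by the stabilizer, the slice representation and the Hessian. For vanishing potential this is a Gauss–Bonnet theorem for quotient stacks.

## 1. Introduction and Conclusion

Several topological field theories are designed to compute the Euler characteristic of a moduli space [1,2,3]. Dijkgraaf and Moore [1] traced this property to a pair of differentials $d_\pm$ and an action $S=d_+d_-\mathcal F$. They argued that the partition function is $\chi(\mathcal M)$, where $\mathcal M$ is the critical set of a function $F$ modulo the gauge group $G$. Their derivation makes four assumptions:

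1. The curvatures of field space vanish.
2. The group acts freely.
3. The coupling $\gamma$ of the gauge multiplet is zero.
4. The only zero modes of the Hessian are tangent to the critical set.

The second assumption excludes the reducible points that occur in most gauge-theoretic moduli problems. At such a point the scalars of the gauge multiplet have noncompact flat directions, so both convergence and the usual invariance argument are in doubt.

In this paper we remove all four assumptions for finite-dimensional field spaces. When the fourth one holds, the answer is

$$Z=\int_{\mathcal M}\nu\,d\chi .\tag{1.1}$$

The weight $\nu$ is $\pm1/|K|$ at a point with finite stabilizer $K$, and in general it is the rational number (2.8) below. When the fourth assumption fails, $Z$ is the sum of these weights over the critical orbits of any small invariant Morse perturbation of $F$. The naive Euler characteristic is not the answer. For $\mathbb{CP}^2$ with its torus action and $F=0$, the moduli space is a triangle, but $Z=\frac14$.

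Section 2 defines the integral and states the theorem. Section 3 contains the main estimate, which controls the flat directions. In section 4 we deduce invariance, reduce the gauge group first to a stabilizer and then to its tori, and evaluate the result. Section 5 gives examples.

We now place the result among earlier work. Without a gauge group, the integral was treated rigorously by Berwick-Evans [4]. For finite stabilizers and $F=0$, (1.1) is Satake's orbifold Euler characteristic [5]. Farsi and Seaton [6] defined Euler characteristics of groupoids with continuous stabilizers, and Bai and Zhang [7] proved that invariant weighted counts of critical orbits exist. Those constructions do not evaluate the balanced integral. Our weights also differ from those of [7] in depending on the positive directions of the Hessian. Our sum over tori resembles Martin's abelianization [8] and Joyce's treatment of algebraic stacks [9]. The idea of controlling flat directions by induction over centralizers comes from the convergence proofs of Austing and Wheater [10]. Here the convergence relies on cancellations, and we need one more order of the expansion to exclude boundary terms.

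## 2. The Balanced Integral

### 2.1. Fields and action

Let a compact Lie group $G$ act isometrically on a Riemannian manifold $X$ without boundary. Fix an invariant inner product on $\mathfrak g$. Let $V_\xi$ be the vector field of $\xi\in\mathfrak g$, so that $V_\xi(u)=\xi u$ in a representation. Let $F$ be a smooth invariant function whose critical set $\mathcal C$ is compact, and put $\mathcal M=\mathcal C/G$.

The fields are a quartet $(u,\psi_A,H)$ on $X$ and the $\mathfrak g$-valued Cartan multiplet $(\phi_{AB},\eta_A)$, where $A,B=\pm$. In local coordinates, with $\epsilon_{+-}=1$, our conventions for the differentials of [1] are

$$\begin{aligned}
&d_Au=\psi_A,\qquad d_A\psi_B=V_{\phi_{AB}}+\epsilon_{AB}H,\\
&d_AH=\partial V_{\phi_{A+}}\psi_--\partial V_{\phi_{A-}}\psi_+-V_{\eta_A},\\
&d_A\phi_{BC}=\epsilon_{AB}\eta_C+\epsilon_{AC}\eta_B,\\
&d_A\eta_B=\tfrac12\big([\phi_{A+},\phi_{B-}]-[\phi_{A-},\phi_{B+}]\big).
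\end{aligned}\tag{2.1}$$

On invariant functions they anticommute and square to zero. The action is

$$S=d_+d_-\mathcal F,\qquad \mathcal F=2F+(\psi_+,\psi_-)+(\eta_-,\gamma\eta_+).\tag{2.2}$$

Here $\gamma$ is a positive invariant operator on $\mathfrak g$. Only its restriction to $[\mathfrak g,\mathfrak g]$ enters $S$.

We use the Euclidean contour

$$\phi_{\pm\pm}=\pm\phi_1+i\phi_2,\qquad \phi_{+-}=\phi_3,\qquad H^i+\Gamma^i_{jk}\psi^j_+\psi^k_-=ih^i,$$

with $\phi_j$ and $h$ real. For a triplet of operators $M_{AB}$ and an odd doublet $\omega_A$, write

$$Y(M;\omega)=(\omega_-,M_{++}\omega_-)+(\omega_+,M_{--}\omega_+)-2(\omega_+,M_{+-}\omega_-).$$

Applying (2.1) in normal coordinates gives

$$S=|h|^2+2i\,dF(h)+2\nabla^2F(\psi_+,\psi_-)+\mathcal R(\psi)+E_X+E_G,\tag{2.3}$$

where $\mathcal R$ is the quartic Riemann curvature term and

$$\begin{aligned}
E_X&=\sum_j|V_{\phi_j}|^2+Y(\nabla V_\phi;\psi)+2(V_{\eta_+},\psi_-)+2(\psi_+,V_{\eta_-}),\\
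E_G&=\sum_{i<j}\big([\phi_i,\phi_j],\gamma[\phi_i,\phi_j]\big)+Y(\gamma\,\mathrm{ad}\,\phi;\eta).
\end{aligned}\tag{2.4}$$

The action is invariant under the $SU(2)$ which rotates $\phi_j$ as a vector and $\psi_A,\eta_A$ as doublets.

### 2.2. The partition function

In orthonormal frames the measure is the product of

$$\frac{du\,d\psi\,dh}{(2\pi)^{\dim X}}\qquad\text{and}\qquad d\mu_G=\frac{d^3\phi\,d^2\eta}{(2\pi)^{\dim G}\,\mathrm{vol}\,G},\tag{2.5}$$

with $\int\prod\psi^i_-\psi^i_+=\int\prod\eta^a_+\eta^a_-=1$. It does not depend on the metrics. It is preserved by $d_A$, because no coordinate occurs in its own variation.

Choose invariant, compactly supported smooth cutoffs $\lambda(\phi)$ and $\rho(u)$, equal to $1$ near $\phi=0$ and near $\mathcal C$ respectively. Let $S_s$ be the action with $F$ replaced by $sF$. Define

$$Z_{s,R}=\int\lambda(\phi/R)\,\rho(u)\,e^{-S_s},\qquad Z_s=\lim_{R\to\infty}Z_{s,R},\qquad Z_G(X,F)=\lim_{s\to\infty}Z_s.\tag{2.6}$$

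The last limit only serves to remove the ends of a noncompact $X$.

### 2.3. The weight of a critical orbit

Let $K$ be a compact Lie group, $T$ a maximal torus, and $W$ the Weyl group of the identity component $K^0$. A *flat* is an intersection $\mathfrak z\subset\mathfrak t$ of root hyperplanes, with $\mathfrak t$ itself included. It determines the torus $T_{\mathfrak z}=\exp\mathfrak z$, its centralizer $L_{\mathfrak z}\subset K^0$, and the Weyl group $W_{\mathfrak z}$ of $L_{\mathfrak z}$. The quotient $L_{\mathfrak z}/T_{\mathfrak z}$ is connected and semisimple.

Let $N$ be a real representation of $K$ with a nondegenerate invariant quadratic form $Q$. Split $N$ orthogonally for $Q$ into $N^T$ and complex lines of $T$-weights $w_i$. Let $\sigma_i=\pm1$ be the sign of $Q$ on the $i$-th line. Put

$$\beta_{\mathfrak z}(N,Q)=2^{-\dim\mathfrak z}\sum_I\frac{\prod_{i\in I}\sigma_i}{|\det_{\mathfrak z}w_I|}.\tag{2.7}$$

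The sum runs over the sets $I$ of indices whose weights restrict to a basis of $\mathfrak z^*$. The determinant is taken in the character lattice of $T_{\mathfrak z}$, and $\beta_0=1$. The weight is

$$\nu(K,N,Q)=\frac{(-1)^{\mathrm{ind}\,Q}}{|\pi_0K|\,|W|}\sum_{\mathfrak z}|W_{\mathfrak z}|\;a(L_{\mathfrak z}/T_{\mathfrak z})\;\beta_{\mathfrak z}(N,Q).\tag{2.8}$$

The rational constants $a$ are fixed by $a(1)=1$ and, for connected semisimple $K\neq1$, by

$$a(K)=-\frac1{|W|^2}\sum_{\mathfrak z\ne0}|W_{\mathfrak z}|\;a(L_{\mathfrak z}/T_{\mathfrak z})\sum_c\beta_{\mathfrak z}(\mathfrak k/\mathfrak t,Q_c).\tag{2.9}$$

Here $c$ runs over the Weyl chambers. On the plane of a positive root $\alpha$, the form $Q_c$ has the sign that $\alpha$ takes on $c$.

For $u\in X$, let $G_u$ be the stabilizer and $N_u$ the normal space to the orbit.

**Theorem 2.1.**

*(i) The limits (2.6) exist. The number $Z_G(X,F)$ is independent of the cutoffs, the metric and $\gamma$. It is unchanged by smooth deformations of $F$ whose critical points stay in a fixed compact set. If $X$ is closed and $\rho=1$, then $Z_s=Z_G(X,0)$ for every $s\ge0$.*

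*(ii) If the Hessian is nondegenerate on $N_u$ for all $u\in\mathcal C$, then*

$$Z_G(X,F)=\sum_{[u]\in\mathcal M}\nu\big(G_u,N_u,\nabla^2F\big).\tag{2.10}$$

*(iii) Suppose $F$ is Morse–Bott. Let $Q_u$ be the Hessian on $N_u$, extended by a positive definite invariant form on its kernel. Then*

$$Z_G(X,F)=\sum_{\mathcal S}\chi_c(\mathcal S)\;\nu(G_u,N_u,Q_u).\tag{2.11}$$

*The sum runs over the components $\mathcal S$ of the orbit-type strata of $\mathcal M$, with $[u]\in\mathcal S$, and $\chi_c$ is the compactly supported Euler characteristic.*

Equation (2.11) is the meaning of (1.1). Invariant functions with nondegenerate critical orbits are dense in the $C^\infty$ topology on compact sets [11]. Hence (i) and (ii) evaluate $Z$ for every $F$, however singular $\mathcal M$ is.

## 3. Estimates along the Flat Directions

Replacing $G$ by $G^0$ multiplies all integrals by $|\pi_0G|$. In this section we therefore take $G$ connected.

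### 3.1. The main estimate

To treat variations of the couplings, fix an invariant symmetric tensor $\dot g$ on $X$ and an invariant symmetric operator $\dot\gamma$ on $\mathfrak g$. Put

$$\Psi=\dot g(V_{\phi_{+-}},\psi_-)-\dot g(\psi_+,V_{\phi_{--}})+d_-(\eta_-,\dot\gamma\eta_+).\tag{3.1}$$

A *test function* is a smooth function $\Theta(\phi,\eta,u,\psi)$ whose support in $(\phi,u)$ lies in a fixed compact set. We write $\|\Theta\|$ for a $C^k$ norm of sufficiently high fixed order. With an odd constant $\zeta$, on which $\Theta$ may depend, and for $R\geq1$, set

$$\langle\Theta\rangle_R=\int d\mu_G\,\frac{du\,d\psi}{(2\pi)^{\dim X}}\;\Theta(\phi/R,\eta/R^{3/2},u,\psi)\;e^{-E_X-E_G-\zeta\Psi}.\tag{3.2}$$

The substitution $(\phi,\eta)\to(R\phi,R^{3/2}\eta)$ preserves $d\mu_G$. It turns the exponent into

$$\begin{aligned}
R^2\sum_j|V_{\phi_j}|^2&+R\,Y(\nabla V_\phi;\psi)+2R^{3/2}\big[(V_{\eta_+},\psi_-)+(\psi_+,V_{\eta_-})\big]\\
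&+R^4E_G+\zeta\big(R\,\Psi_X+R^{7/2}\Psi_G\big),
\end{aligned}\tag{3.3}$$

where $\Psi_X$ and $\Psi_G$ are the $\dot g$ and $\dot\gamma$ parts of $\Psi$.

We need three ranges of parameters, each with a decay rate $\tau$.

- **Range I** ($\tau=\frac34$). The metric, $\gamma>0$, $\dot g$ and $\dot\gamma$ vary in a compact smooth family.
- **Range II** ($\tau=\frac14$). Here $\zeta=0$ and $\gamma$ is any scalar $\ge1$.
- **Range III** ($\tau=\frac14$). Here $\zeta=0$ and $\mathfrak g=\mathfrak g_1\oplus\mathfrak g_2$ is a sum of ideals, where $\mathfrak g_1$ acts locally freely. The coupling is any $\gamma_1\in[0,1]$ on $\mathfrak g_1$ and is $1$ on $\mathfrak g_2$.

The *abelian locus* consists of the configurations with $\phi_j,\eta_A\in\mathrm{Lie}\,U$ and $u\in X^U$ for some torus $U\subset G$, possibly trivial. The fields $\psi_A$ are unrestricted. We call $\Theta$ *null* if it vanishes on this locus.

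**Proposition 3.1.** *The following hold uniformly in each range.*

*(a) $|\langle\Theta\rangle_R|\le C\|\Theta\|$.*

*(b) If $\Theta$ is null, then $|\langle\Theta\rangle_R|\le CR^{-\tau}\|\Theta\|$.*

*(c) The bound in (b) also holds if $\Theta$ has degree at most one in $\eta$ and vanishes on a fixed neighbourhood of $\phi=0$.*

We prove this by induction on $\dim G$, first for range I and then for the other two.

For $X$ a point, scalar $\gamma$ and $\zeta=0$, (3.3) depends only on $\gamma R^4$. Hence (a) in range I implies the following fact, which we use when treating range II:

$$\Big|\int d\mu_G\,\Theta(\phi,\eta)\,e^{-R^4E_G}\Big|\le C\|\Theta\|\qquad\text{for all }R,\gamma\ge1.\tag{3.4}$$

### 3.2. Reduction to a centralizer

Let $p=(p_1,p_2,p_3)\neq0$ be a commuting triple in $\mathfrak g$. Let $T_p$ be the smallest torus whose Lie algebra contains the $p_j$. Its centralizer $L$ is connected, and its fixed set $X_p$ is totally geodesic.

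The pair $(L/T_p,X_p)$ inherits the range of parameters. In range III, the new locally free ideal is the commutator subalgebra of $\mathfrak l\cap\mathfrak g_1$.

**Lemma 3.2.** *If $\Theta$ is invariant and supported in a sufficiently small tube around the orbit of $p$, then*

$$\langle\Theta\rangle_R=\big\langle\Theta_0+R^{-1/2}\Theta_1+R^{-1}\Theta_2\big\rangle_R^{L/T_p,\,X_p}+O(R^{-1}\|\Theta\|).\tag{3.5}$$

*Each $C^k$ norm of the $\Theta_i$ is bounded uniformly by a norm of $\Theta$, and*

$$\Theta_0=\int d\mu_{T_p}\,\Delta\,\Theta\big|_{(L,X_p)}$$

*for a smooth function $\Delta$. Moreover:*

*(i) On the abelian locus of $(L,X_p)$, the function $\Delta$ is independent of $\eta$. If $X$ is a point, it equals $1$ there.*

*(ii) In range I, $\Delta$ is independent of $R$ and $\Theta_1$ is null.*

*Proof.* **Step 1: coordinates.** A slice for the $G$-action at $p$ is

$$\phi=\phi_L+b,\qquad b_j\in\mathfrak l^\perp,\qquad\sum_j[p_j,b_j]=0.$$

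Passing to the slice produces $\mathrm{vol}(G/L)$ and a smooth Jacobian depending only on $\phi$. Write $\eta=\eta_L+\eta_\perp$.

Near $X_p$, write $u=\exp_{u_0}v$ with $u_0\in X_p$ and $v$ in the normal bundle $N$. Use radial parallel transport to write $\psi=\psi_\parallel+\psi_\perp$.

Away from $X_p$ we have $\sum|V_{\phi_j}|^2\ge c>0$ once the tube is small. That region contributes $O(R^{-\infty}\|\Theta\|)$. In range II this follows from (3.4), with the matter factor included in the test function. We may thus assume that $v$ is small as well.

Call $(v,b,\eta_\perp,\psi_\perp)$ the normal variables. Where they vanish, (3.3) is the exponent for $(L/T_p,X_p)$. It does not involve the $\mathrm{Lie}\,T_p$ components of $\phi$ and $\eta$. The torus $T_p$ fixes the other variables and has no zero weight on the normal ones. Hence (3.3) has no term linear in the normal variables.

**Step 2: scaling.** Put $\varepsilon=R^{-1/2}$ and $\kappa=(1+\gamma R^2)^{-1/2}$. Thus $\kappa$ is a scalar on each simple ideal, and $\gamma R^2\kappa^2=1-\kappa^2$. Substitute

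$$v=\varepsilon^2v',\qquad\psi_\perp=\varepsilon\psi',\qquad b=\varepsilon^2\kappa b',\qquad\eta_\perp=\varepsilon^2\kappa\eta'.\tag{3.6}$$

The Berezinian is $1$, since $b$ has two components for each direction of $\mathfrak l^\perp$.

Subtract from (3.3) its value at zero normal variables. The difference is smooth in $(\varepsilon,\kappa)$ down to $\varepsilon=0$, and it has the form

$$q_0+\varepsilon q_1+O(\varepsilon^2).$$

Both $q_0$ and $q_1$ are quadratic in the primed variables. Counting powers in (3.3) shows that $q_1$ has three kinds of terms:

- terms $\psi_\parallel\psi'v'$ and $\kappa\,\psi_\parallel\psi'b'$, coming from $Y(\nabla V_\phi;\psi)$;
- terms $\psi_\parallel\eta_Lv'v'$ and $\kappa\,\psi_\parallel\eta'v'$, coming from $(V_\eta,\psi)$;
- the quadratic part of $\zeta\Psi$.

By Taylor's formula, the bosonic part of the difference is a quadratic form in $(v',b')$ whose coefficients depend smoothly on $\kappa$ and the unscaled point. At $\phi=p$, $v=0$ this form is

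$$\sum_j|\nabla_{v'}V_{p_j}|^2+\sum_j|V_{\kappa b'_j}|^2+\sum_{i,j}\big([p_i,b'_j],(1-\kappa^2)[p_i,b'_j]\big).\tag{3.7}$$

The cross terms have dropped out by the slice condition.

The first sum in (3.7) is definite in $v'$. The third is definite in $b'$ on every ideal where $\kappa<1$. The value $\kappa=1$ is approached only on $\mathfrak g_1$ in range III, and there the second sum is definite by local freeness. By compactness, the form is uniformly positive definite on a small tube.

The rescaled integrand and all its derivatives are therefore dominated by a polynomial times a fixed Gaussian. Taylor's theorem in $\varepsilon$ gives (3.5). Here $\Delta$ is $\int e^{-q_0}$ times the Jacobian and the normalization constants.

The first-order term of $\Theta$ itself is linear in $\psi'$ and integrates to zero. So $\Theta_1$ comes only from $\int q_1e^{-q_0}$. In range I we have $\kappa=O(R^{-1})$, so we may set $\kappa=0$ in $\Theta_0$ and $\Theta_1$, at the cost of changing $\Theta_2$.

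**Step 3: the factor $\Delta$.** Take a background on the abelian locus for a torus $U$, which we may assume contains $T_p$. Split $\mathfrak l^\perp\oplus N_{u_0}$ into real isotypic components of $U$, labelled by weights $\pm w$. The Gaussian integral factorizes over these components.

Each factor depends on $(\phi,\eta)$ only through $x=w(\phi)\in\mathbb R^3$ and $e_A=w(\eta_A)$. It therefore has the form $f_0(x)+e_+e_-f_2(x)$.

The terms (2.4) are invariant under

$$P:\quad\phi\to-\phi,\qquad\eta\to-i\eta,\qquad\psi\to i\psi.$$

This map preserves the slice condition. It also preserves the normal measure, because each component has even real dimension. Hence $f_2(-x)=-f_2(x)$.

Now rotate by $\pi$ about an axis orthogonal to both $x$ and $w(p)$. The rotation preserves $e_+e_-$ and the slice condition on this component, and it sends $x$ to $-x$. Hence $f_2(-x)=f_2(x)$. We conclude that $f_2=0$.

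If $X$ is a point, we can compute one root plane at a time. Let $x=\alpha(\phi)$, let $n$ be the unit vector along $\alpha(p)$, and put $k=1-\kappa^2$. The bosonic form is $k|x\times b'|^2$ on $n^\perp\otimes\mathbb R^2$. The Jacobian, the bosons and the fermions contribute respectively

$$(x\cdot n)^2,\qquad\frac{\pi^2}{k^2|x|^2(x\cdot n)^2},\qquad4k^2|x|^2.$$

Their product is $(2\pi)^2$, which cancels the normalization in (2.5). Since also $\mathrm{vol}(G/L)/\mathrm{vol}\,G=1/\mathrm{vol}\,L$, this proves (i).

**Step 4: the next order in range I.** We stay on the abelian locus, with $\kappa=0$. A Killing field satisfies $\nabla_v\nabla V=\pm\mathrm{Riem}(v,V)$. Since $V_\phi$ and $V_{\eta}$ vanish at $u_0$, each of them obeys

$$V(\exp v)=\nabla_vV+O(|v|^3),\qquad\nabla V(\exp v)=\nabla V(u_0)+O(|v|^2).$$

Also $\nabla V(u_0)$ preserves $TX_p$ and $N$. The terms of $q_1$ containing $\psi_\parallel$ therefore vanish.

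It remains to integrate the quadratic part of $\Psi$. At $\kappa=0$ the gauge and matter variables decouple. The problem splits into real two-planes: the root planes, and complex lines in $N_{u_0}$ that diagonalize $\dot g$.

On each plane the insertion of $\Psi$ is odd in $e$, so it equals $f^B(x)e_B$. The map $P$ multiplies both $\Psi$ and $e_B$ by $-i$, so $f^B$ is even in $x$. A reflection of the plane sends $(x,e)$ to $(-x,-e)$ and preserves the insertion, so $f^B$ is odd in $x$. Hence $f^B=0$, which proves (ii). ♠

### 3.3. Proof of the main estimate

For trivial $G$ there is nothing to prove. In general we may average $\Theta$ over $G$, which preserves the hypotheses of (b) and (c).

First suppose that $\Theta$ vanishes on a fixed neighbourhood of $\phi=0$. Cover the commuting triples in its support by finitely many tubes, and use an invariant partition of unity in $\phi$.

Outside the tubes the integral is $O(R^{-\infty}\|\Theta\|)$. In ranges I and II this is because the commutator term in (3.3) is at least $c\gamma R^4$. In range III, suppose all $V_{\phi_j}(u)$ and the $\mathfrak g_2$ parts of all commutators vanish. Then $[\phi_i,\phi_j]\in\mathfrak g_1\cap\mathfrak g_u=0$. So outside the tubes the bosonic exponent is at least $cR^2$.

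In each tube, Lemma 3.2 and the inductive hypothesis give (a). If $\Theta$ is null, so is $\Theta_0$. If $\Theta$ has degree at most one in $\eta$, then $\Theta_0$ is again null, by part (i) of the lemma and because $d\mu_{T_p}$ requires at least two $\eta$'s. In both cases the term with $\Theta_0$ is $O(R^{-\tau}\|\Theta\|)$.

The term with $\Theta_1$ is $O(R^{-1/2}\|\Theta\|)$, which suffices in ranges II and III. In range I it gains a further factor $R^{-3/4}$, because $\Theta_1$ is null. This proves (c), and it proves (a) and (b) away from the origin.

For general $\Theta$, choose a cutoff $\lambda_0(\phi)$ equal to $1$ on a ball containing the support. Put

$$\lambda_1(\phi)=\lambda_0(\phi)-\lambda_0(2\phi),\qquad\Theta^{(r)}(\phi,\eta,u,\psi)=\Theta(r\phi,r^{3/2}\eta,u,\psi).$$

Choose $n$ with $2^n\le R<2^{n+1}$, and let $r_j=2^{-j}$. Directly from (3.2),

$$\langle\Theta\rangle_R=\langle\lambda_0\Theta^{(r_n)}\rangle_{r_nR}+\sum_{j<n}\langle\lambda_1\Theta^{(r_j)}\rangle_{r_jR}.\tag{3.8}$$

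Since $1\le r_nR<2$, the first term is bounded by $C\|\lambda_0\Theta^{(r_n)}\|$. This follows from compactness in ranges I and III, and from (3.4) in range II.

On the support of $\lambda_0$ we have $\Theta^{(r)}=\Theta^{(0)}+O(r\|\Theta\|)$ in $C^k$, and $\Theta^{(0)}$ is independent of $\eta$. So the $j$-th term of the sum is at most

$$C\big((r_jR)^{-\tau}+r_j\big)\|\Theta\|.$$

Summing over $j$ gives (a).

If $\Theta$ is null, then $\Theta^{(0)}=0$, and $\Theta^{(r)}$ is null with norm $O(r\|\Theta\|)$. Since $\tau<1$, (3.8) is then bounded by

$$C\Big(R^{-1}+\sum_jr_j(r_jR)^{-\tau}\Big)\|\Theta\|\le C'R^{-\tau}\|\Theta\|.$$

This is (b). ♠

## 4. Localization

### 4.1. Convergence and invariance

Integrating out $h$ gives $Z_{s,R}=\langle\lambda\rho\,\theta_s\rangle_R$ at $\zeta=0$, where

$$\theta_s=\pi^{\dim X/2}\exp\big(-s^2|\nabla F|^2-2s\nabla^2F(\psi_+,\psi_-)-\mathcal R\big).$$

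Changing $\lambda$, or replacing $R$ by some $R'\in[R,2R]$, changes the test function by one to which Proposition 3.1(c) applies. So $Z_s$ exists, is independent of $\lambda$, and differs from $Z_{s,R}$ by $O(R^{-\tau})$.

Now let the metric, $\gamma$ and $sF$ depend smoothly on a parameter $t$, with $\rho=1$ near all the critical sets. Since $d_+S=0$, integration by parts gives

$$\partial_tZ_{s,R}=\int d_+\big(\lambda(\phi/R)\rho\big)\,(d_-\partial_t\mathcal F)\,e^{-S}.\tag{4.1}$$

The insertion $d_-\partial_t\mathcal F$ equals $\Psi$ plus a polynomial in $h$ whose coefficients depend only on $(u,\psi)$. After the $h$ integral, the latter part belongs to the test function. The insertion of $\Psi$ is the coefficient of $\zeta$ in (3.2), up to sign.

There are two terms in (4.1).

- The factor $d_+\lambda(\phi/R)$ is $R^{1/2}$ times a function of $(\phi/R,\eta/R^{3/2})$ which is linear in $\eta$ and vanishes near $\phi=0$. By Proposition 3.1(c) in range I, this term is $O(R^{1/2-3/4})$. **There is therefore no boundary term at infinity.** This is why we needed $\tau>\frac12$.
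- The factor $d_+\rho$ is supported where $|\nabla F|$ is bounded below. By Proposition 3.1(a), this term is $O(e^{-cs^2})$ uniformly in $R$. It is absent when $\rho=1$.

Taking $t=s$ shows that $Z_s$ converges as $s\to\infty$. The other deformations change $Z_s$ by $O(e^{-cs^2})$, and so does a change of $\rho$. This proves Theorem 2.1(i). It also shows that $Z_G(X,F)$ is a sum of contributions from neighbourhoods of the components of $\mathcal M$.

For $t=s$ the insertion $\Psi$ is absent, so the bound on the second term is uniform in ranges II and III. In those ranges we obtain

$$|Z_{s,R}-Z_G(X,F)|\le C_sR^{-1/4}+Ce^{-cs^2}\qquad\text{uniformly in }\gamma.\tag{4.2}$$

By continuity of $Z_{s,R}$, this includes the endpoint $\gamma_1=0$ of range III.

### 4.2. Free quotients

**Lemma 4.1.** *Let $K\times G$ act on $X$, with $K$ acting freely. Then $Z_{K\times G}(X,F)=Z_G(X/K,F)$.*

*Proof.* By (4.2) we may set $\gamma=0$ on $\mathfrak k$. Take $\lambda=\lambda_K\lambda_G$, with $\lambda_K=1$ on a ball much larger than the support of $\lambda_G$. Where $\lambda_K\ne1$ and $\lambda_G\neq0$, freeness gives $\sum|V_{\phi_j}|^2\ge c|\phi_K|^2$. So $\lambda_K$ may be dropped as $R\to\infty$.

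Give $X/K$ the quotient metric. The projection to its field space commutes with $d_A$. Choose a local orthonormal frame $e_a$ along the $K$-orbits and put $\xi^a_A=(e_a,\psi_A)$. Then

$$\mathcal F_X=\mathcal F_{X/K}+\sum_a\xi^a_+\xi^a_-.$$

With $y_{AB}=d_A\xi_B$ we have identically

$$d_+d_-(\xi_+\xi_-)=(d_+y_{-+})\xi_-+\xi_+(d_+y_{--})+y_{-+}y_{+-}-y_{++}y_{--}.$$

By (2.1),

$$\begin{aligned}
y_{AB}&=(e,V_{\phi_{AB}})+i\epsilon_{AB}(e,h)+(\text{terms bilinear in }\psi),\\
d_+y_{-B}&=2(e,V_{\eta_B})+(\text{terms without }\eta).
\end{aligned}$$

Hold the fields of $X/K$ fixed. Take $\xi_A$, $y_{AB}$ and $d_+y_{-B}$ as variables in place of $\phi_K$, $\eta_K$ and the vertical parts of $\psi$ and $h$. This change of variables is triangular. If $M$ is the matrix of $V$ on $\mathfrak k$ in the frame $e_a$, the Berezinian is $|\det M|^{-3+2}$.

For each index $a$, the four bosons give $\pi^2$ and the four fermions give $4$. These cancel the factors $2\pi$ in (2.5). What remains is the integral of $|\det M|^{-1}/\mathrm{vol}\,K$ over a $K$-orbit, which is $1$. ♠

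Let $K\subset G$ be a closed subgroup and $X'$ a $K$-manifold. Both factors of $G\times K$ act freely on $G\times X'$. Applying the lemma to each factor gives

$$Z_G(G\times_KX',F)=Z_K(X',F).\tag{4.3}$$

### 4.3. Abelianization

For a connected semisimple group $K$, we now *define* $a(K)=Z_K(\mathrm{pt},0)$. We verify (2.9) in section 4.5.

**Proposition 4.2.** *For connected $G$,*

$$Z_G(X,F)=\frac1{|W|}\sum_{\mathfrak z}|W_{\mathfrak z}|\;a(L_{\mathfrak z}/T_{\mathfrak z})\;Z_{T_{\mathfrak z}}(X,F).\tag{4.4}$$

*Proof.* We first show that, for every invariant test function $\Theta(\phi,\eta)$ and scalar $\gamma$,

$$\lim_{\gamma\to\infty}\int d\mu_G\,\Theta\,e^{-E_G}=\frac1{|W|}\sum_{\mathfrak z}|W_{\mathfrak z}|\;a(L_{\mathfrak z}/T_{\mathfrak z})\int d\mu_{T_{\mathfrak z}}\,\Theta.\tag{4.5}$$

The left side is $\lim_R\langle\Theta\rangle_R$ for $X$ a point at coupling $1$. We use induction on $\dim G$. Both sides vanish if $\Theta$ is supported away from the commuting triples.

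Suppose $\Theta$ is supported in a small tube around $p\neq0$, where we take $p\in\mathfrak t\otimes\mathbb R^3$. Apply Lemma 3.2 and then (4.5) for $L/T_p$. The flats of $L/T_p$ correspond to the flats of $G$ containing $p$, and $\Delta=1$ on them. The result is the sum over these flats of the integrals near $p$, with prefactor $1/|W_L|$. The tube meets $\mathfrak t\otimes\mathbb R^3$ in $|W|/|W_L|$ disjoint Weyl translates of a neighbourhood of $p$. So this agrees with the right side of (4.5).

By a partition of unity, (4.5) holds whenever $\Theta$ vanishes near the origin. If only $\Theta(0,0)=0$, then $\lambda_0(\phi/r)\Theta$ contributes $O(r)$ to each side, by scale invariance of the measures and Proposition 3.1(a). So (4.5) holds in this case too.

It remains to check $\Theta=\lambda$. The terms with $\mathfrak z\ne0$ vanish, because $\lambda$ contains no $\eta$. If $G$ is semisimple, the term $\mathfrak z=0$ is $a(G)$, as required. Otherwise $0$ is not a flat, and the left side vanishes because the central components of $\eta$ do not appear. This proves (4.5).

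Now apply (4.5) to $\lambda(\phi/R)$ times the matter integral in (2.6). Its restriction to $\mathfrak z$ is the integrand of the $T_{\mathfrak z}$-theory. Let $\gamma$, then $R$, then $s$ tend to infinity. The uniformity in (4.2) gives (4.4). ♠

### 4.4. Torus representations

Let $T_{\mathfrak z}$ act on $N$ with potential $Q/2$. Choose a flat invariant metric in which $Q$ has eigenvalues $\pm1$. Each real line of $N^T$ contributes the sign of $Q$ on it.

On the $i$-th complex line, put $m_i=s\sigma_i$, $x=w_i(\phi)$ and $M_i=m_i^2+|x|^2$. Rotate $x$ to the third axis, and let $J$ be the complex structure. The fermionic part of the action is

$$2(\psi_+,(m_i-x_3J)\psi_-)+2(w_i(\eta_+)Ju_i,\psi_-)+2(\psi_+,w_i(\eta_-)Ju_i).$$

Integrating out $h$ and $\psi$ leaves

$$\frac{M_i}{\pi}\,e^{-M_i|u_i|^2}\Big(1+\frac{2m_i|u_i|^2}{M_i}\,w_i(\eta_+)w_i(\eta_-)\Big).$$

The $\eta$ integral of the product selects the bases $I$ of (2.7), each with the factor $(\det_{\mathfrak z}w_I)^2$. The resulting integral over $(u,\phi)$ converges absolutely. After the rescaling $u\to u/s$, $\phi\to s\phi$, dominated convergence removes both cutoffs.

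Integrate over $u$, and use $w_i(\phi)$, $i\in I$, as coordinates. The Jacobian is $|\det_{\mathfrak z}w_I|^{-3}$. Each $i\in I$ then contributes

$$\frac1{(2\pi)^2}\int_{\mathbb R^3}\frac{2m_i\,d^3x}{(m_i^2+|x|^2)^2}=\frac{\sigma_i}2 .$$

Hence

$$Z_{T_{\mathfrak z}}(N,Q/2)=(-1)^{\mathrm{ind}\,Q}\,\beta_{\mathfrak z}(N,Q).\tag{4.6}$$

### 4.5. Proof of the localization formulas

**Part (ii).** A neighbourhood of a nondegenerate critical orbit is an open set in $G\times_KN$, with $K=G_u$ and $N=N_u$. On a small enough neighbourhood we can deform $F$ linearly to its quadratic part without creating critical points. By (4.3), the orbit contributes

$$Z_K(N,Q/2)=Z_{K^0}(N,Q/2)/|\pi_0K|.$$

Equations (4.4) and (4.6) turn this into (2.8).

To determine the constants, let $K\ne1$ be connected and semisimple. By (4.3),

$$Z_K(K/T,0)=Z_T(\mathrm{pt},0)=0,$$

since the abelian integrand contains no $\eta$.

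Evaluate the same number by (4.4). Realize $K/T$ as a regular adjoint orbit. For each $T_{\mathfrak z}$ use the height function $-(u,\xi_0)$, with $\xi_0$ regular and dominant. It has one critical point $u\in\mathfrak t$ in each chamber $c$. Its Hessian on the plane of $\alpha$ is $\alpha(u)\alpha(\xi_0)$, which has the sign of $Q_c$. All indices are even, so (4.6) gives

$$Z_{T_{\mathfrak z}}(K/T,0)=\sum_c\beta_{\mathfrak z}(\mathfrak k/\mathfrak t,Q_c).$$

The flat $\mathfrak z=0$ contributes $|W|\,a(K)$ to (4.4). Solving for $a(K)$ gives (2.9), which completes the proof of (ii).

**Part (iii).** We use Mayer's theorem [12]: every closed $G$-manifold has an invariant function with nondegenerate critical orbits whose stabilizers act trivially on the negative spaces of the Hessian.

Choose such a function $f$ on $\mathcal C$. Extend it with compact support, constant along the normal fibres near $\mathcal C$. For small $t>0$, the critical orbits of $F+tf$ are those of $f|_{\mathcal C}$, and they are nondegenerate. An orbit on which $f$ has index $k$ has weight $(-1)^k\nu(G_u,N_u,Q_u)$, because the additional negative directions carry no weights.

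Let $\Phi(c)$ be the right side of (2.11), with each stratum intersected with $\{f\le c\}$. The gradient flow of $f$ preserves the strata, and $\chi_c((0,1])=0$. So $\Phi$ is constant between critical values.

At a critical orbit the sublevel set acquires a handle $G\times_{G_u}(D^k\times D)$, attached along $\partial D^k\times D$, where $D$ is a disc in the positive space [11]. The weight is constant along $D^k$ and along the rays of $D\setminus\{0\}$. Those rays are half-open intervals and contribute zero. The centre of $D$ contributes $(-1)^k\nu(G_u,N_u,Q_u)$.

The jumps of $\Phi$ are thus exactly the terms of (2.10) for $F+tf$. This proves (2.11). ♠

## 5. Examples

### 5.1. Finite stabilizers

For finite $K$ the weight is $(-1)^{\mathrm{ind}\,Q}/|K|$. So for a locally free action and Morse–Bott $F$, the partition function is the sum of the orbifold Euler characteristics of the components of $\mathcal M$, each signed by its Morse index. This includes the formula of [1], now with arbitrary curvature and gauge coupling.

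### 5.2. Abelian stabilizers

For $K=U(1)$,

$$\nu=(-1)^{\mathrm{ind}\,Q}\sum_i\frac{\sigma_i}{2|w_i|}.$$

Take $X=\mathbb C$ with weight one and $F=(|u|^2-t)^2$. For $t<0$ only the origin is critical, and $Z=\frac12$. For $t>0$ a free orbit appears with weight $1$, while the weight of the origin changes to $-\frac12$. The total is unchanged. The degenerate potential $|u|^4$ therefore also has $Z=\frac12$.

For $\mathbb{CP}^2$ with its two-torus and $F=0$, the weights on the interior, edges and vertices of the triangle are $1$, $\frac12$ and $\frac14$. Thus $Z=1-\frac32+\frac34=\frac14$.

### 5.3. Nonabelian stabilizers

In rank one the two chambers cancel in (2.9), so $a=0$. For $K=SU(2)$, with the doublet having weights $\pm1$, this gives

$$\nu=(-1)^{\mathrm{ind}\,Q}\sum_i\frac{\sigma_i}{4|w_i|}.$$

Now let $K$ be connected and semisimple of rank two. Let $\theta_{\alpha\beta}$ be the angle between two positive roots. The sum over chambers of the product of their signs is $|W|(1-2\theta_{\alpha\beta}/\pi)$. Summing over unordered pairs, we get

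$$a(K)=-\frac1{4|W|}\sum_{\{\alpha,\beta\}}\frac{1-2\theta_{\alpha\beta}/\pi}{|\det(\alpha,\beta)|},\qquad
\nu(K,\mathfrak k,+)=\frac1{2\pi|W|}\sum_{\{\alpha,\beta\}}\frac{\theta_{\alpha\beta}}{|\det(\alpha,\beta)|},$$

where $+$ denotes a positive definite form.

| $K$ | $a(K)$ | $\nu(K,\mathfrak k,+)$ |
|---|---|---|
| $PU(3)$ | $-1/72$ | $1/9$ |
| $SO(5)$ | $-1/32$ | $9/64$ |
| $G_2$ | $-7/108$ | $151/864$ |

The last column provides an independent check. The model with $X=\mathfrak k$ and quadratic $F$ is a mass deformation of the $D=4$ Yang–Mills matrix integral. The three numbers agree with the values found for the massless integral by contour integration and by Monte Carlo methods [13,14]. We do not use, or prove, continuity at zero mass.

The constants $a(K)$ are $D=3$ Yang–Mills integrals, defined with the cutoff (2.6). For $SU(N)$ the value zero was proposed in [15]. The table shows that with this cutoff they cannot be omitted from the weights.

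### 5.4. The cofield construction

Let $\sigma$ be an invariant section of an equivariant vector bundle $\mathcal E$, transverse to zero, with compact zero set $\Sigma$. The cofield potential on $X=\mathcal E^*$ is $F=\langle\hat u,\sigma(u)\rangle$. It is Morse–Bott with critical set $\Sigma$.

Its normal Hessian is hyperbolic, so every normal weight occurs once with each sign. These weights cancel in (2.7), and

$$Z_G(\mathcal E^*,F)=(-1)^{\mathrm{rk}\,\mathcal E}\,Z_G(\Sigma,0).$$

The cofield model thus computes an intrinsic Euler characteristic of $[\Sigma/G]$, up to one overall sign, even when $\Sigma$ contains reducible points.

## 6. Concluding Remarks

For closed $X$ and $F=0$, the left side of (2.11) is an integral built from the curvature and the Killing fields. The right side depends only on stabilizers and slice representations. In this sense (2.11) is a Gauss–Bonnet theorem for the stack $[X/G]$.

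All of our proofs are finite-dimensional. In Chern–Simons theory, the sum $\sum\sigma_i/|w_i|$ at a $U(1)$ reducible would become a spectral asymmetry, of the kind that corrects Casson-type counts. It would be interesting to know whether a regularization of (2.8) gives a preferred choice of the correction terms of [7] for every gauge group.

## References

[1] R. Dijkgraaf and G. Moore, "Balanced topological field theories," hep-th/9608169.

[2] M. Blau and G. Thompson, "N=2 topological gauge theory, the Euler characteristic of moduli spaces, and the Casson invariant," Commun. Math. Phys. **152** (1993) 41.

[3] C. Vafa and E. Witten, "A strong coupling test of S-duality," hep-th/9408074.

[4] D. Berwick-Evans, "The Chern-Gauss-Bonnet theorem via supersymmetric Euclidean field theories," arXiv:1310.5383.

[5] I. Satake, "The Gauss-Bonnet theorem for V-manifolds," J. Math. Soc. Japan **9** (1957) 464.

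[6] C. Farsi and C. Seaton, "Orbifold Euler characteristics of non-orbifold groupoids," arXiv:2006.15281.

[7] S. Bai and B. Zhang, "Equivariant Cerf theory and perturbative SU(n) Casson invariants," arXiv:2009.01118.

[8] S. Martin, "Symplectic quotients by a nonabelian group and by its maximal torus," math/0001002.

[9] D. Joyce, "Motivic invariants of Artin stacks and 'stack functions'," math/0509722.

[10] P. Austing and J. F. Wheater, "Convergent Yang-Mills matrix theories," hep-th/0103159.

[11] A. Wasserman, "Equivariant differential topology," Topology **8** (1969) 127.

[12] K. H. Mayer, "G-invariante Morsefunktionen," Manuscripta Math. **63** (1989) 99.

[13] G. Moore, N. Nekrasov and S. Shatashvili, "D-particle bound states and generalized instantons," hep-th/9803265.

[14] W. Krauth and M. Staudacher, "Yang-Mills integrals for orthogonal, symplectic and exceptional groups," hep-th/0004076.

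[15] W. Krauth, H. Nicolai and M. Staudacher, "Monte Carlo approach to M-theory," hep-th/9803117.
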